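# Strong unique continuation for fractional parabolic and elliptic operators with Lipschitz coefficients and critical potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove strong unique continuation for $(\partial_t-\operatorname{div}A(x)\nabla)^su=Vu$ for all $0<s<1$, with $A$ Lipschitz and $V$ in the scale-invariant spaces $L^r_tL^p_x$, $2/r+n/p=2s$. We also prove it for $(-\operatorname{div}A\nabla)^su=Vu$ with $V\in L^{n/2s}$, $n>2s$. A counterexample shows that the exponents are sharp. Consequences include unique continuation from sets of positive measure and single-measurement uniqueness for critical potentials in the fractional Calderón problem.

## 1. Introduction

Let $n\ge1$ and $0<s<1$. Let $A(x)$ be real symmetric, bounded, uniformly elliptic and Lipschitz on $\mathbb R^n$. Put $L=-\operatorname{div}A\nabla$ and $\mathcal H=\partial_t+L$. The powers $L^s$ and $\mathcal H^s$ are defined by the spectral theorem. Their energy spaces are $H^s(\mathbb R^n)$ and
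$$\mathbb H^s=L^2(\mathbb R;H^s(\mathbb R^n))\cap H^{s/2}(\mathbb R;L^2(\mathbb R^n)).$$
Solutions and potentials may be complex valued.

### Previous results

For $s=1$, strong unique continuation with critical potentials is due to Jerison–Kenig [JK] for the Laplacian, and to Escauriaza and Escauriaza–Vega [E, EV] for the heat operator. Koch–Tataru [KT1, KT2] treated Lipschitz coefficients.

For $\mathcal H^su=Vu$ with $s<1$, the known strong results assume differentiability of $V$.

- Banerjee–Garofalo [BG1] treated global solutions with $A=I$. See [FPS] for Hardy-type potentials.
- Arya–Banerjee–Danielli–Garofalo [ABDG] treated local solutions with $A=I$. They showed that vanishing to infinite order at $(x_0,t_0)$ forces $u(\cdot,t_0)=0$. They need $V\in C^1$ if $s\ge\frac12$ and $V\in C^2$ if $s<\frac12$.
- Under the same hypotheses, Banerjee–Garofalo [BG2] proved unique continuation from product sets $S\times(t_1,t_2]$ with $|S|>0$.

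Unique continuation from open cylinders was proved by Lai–Lin–Rüland [LLR] for $A=I$ and by Banerjee–Senapati [BS] for Lipschitz $A$.

For $L^su=Vu$, following Fall–Felli [FF], Rüland [R] and Seo [Se], the best results I know are these.

- Prasad [P] proved strong unique continuation for $V\in L^{n/2s}_{\rm loc}$ when $A=I$ and $n\ge3$. His proof uses the explicit Riesz kernel and the analyticity of $s$-harmonic functions.
- For Lipschitz $A$, García-Ferrero–Rüland [GR] proved it for $s>\frac14$ under pointwise Hardy-type bounds on $V$. They also treat sets of positive measure for bounded $V$.
- Ghosh–Rüland–Salo–Uhlmann [GRSU] recovered a potential from one measurement when $A=I$, if it is continuous, or if it is bounded and $s\ge\frac14$.

### New results

Write $Q_R^-=B_R(x_0)\times(t_0-R^2,t_0)$. Call $u$ **flat** at $(x_0,t_0)$ if, for every $m$,
$$|\{|u|>R^m\}\cap Q_R^-|=o(|Q_R^-|)\qquad(R\to0).$$
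For functions of $x$ alone, use balls. Flatness holds if $\|u\|_{L^2(Q_R^-)}=O(R^m)$ for all $m$. It also holds at density points of $\{u=0\}$.

Fix exponents with
$$1<p,r\le\infty,\qquad \frac2r+\frac np\le 2s.\tag{1.1}$$

**Theorem 1.** There is $\varepsilon_0>0$, depending only on $n,s,p,r$ and the ellipticity of $A$, with the following property. Let $u\in\mathbb H^s$ solve $\mathcal H^su=Vu$ in some $Q^-_{R_0}$, where
$$\limsup_{R\to0}R^{2s-2/r-n/p}\|V\|_{L^r_tL^p_x(Q_R^-)}<\varepsilon_0.\tag{1.2}$$
If $u$ is flat at $(x_0,t_0)$, then $u=0$ on $\mathbb R^n\times(-\infty,t_0)$.

Condition (1.2) holds for every $V\in L^r_tL^p_x$ unless $(r,p)=(\infty,n/2s)$. In particular it holds for every $V\in L^{(n+2)/2s}_{\rm loc}$. To my knowledge, Theorem 1 is new even for $A=I$ and bounded $V$. The conclusion covers the whole past, although the equation is assumed only near one point.

**Theorem 2.** Let $p\ge n/2s$ and $p>1$. Let $u\in H^s(\mathbb R^n)$ solve $L^su=Vu$ near $x_0$, with $V\in L^p$. If $u$ is flat at $x_0$, then $u\equiv0$.

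This extends [P] to Lipschitz coefficients, to low dimensions, and to a weaker notion of vanishing.

Call a potential *admissible* in an open set if it satisfies the hypothesis of the relevant theorem at every point.

**Corollary 3.** Let $u$ solve one of these equations in an open set $D$ with admissible $V$. Suppose $u=0$ on a set $S\subset D$ of positive measure. In the elliptic case $u\equiv0$. In the parabolic case $u=0$ for $t<\operatorname{ess\,sup}_S t$.

**Corollary 4.** Let $\Omega,\mathcal O\subset\mathbb R^n$ be nonempty open sets, and let $q_1,q_2$ be admissible.

(a) Let $u_i\in H^s$ solve $(L^s+q_i)u_i=0$ in $\Omega$, with $u_1\not\equiv0$. If $(u_1,L^su_1)=(u_2,L^su_2)$ on $\mathcal O$, then $q_1=q_2$ in $\Omega$.

(b) Let $u_i\in\mathbb H^s$ solve $(\mathcal H^s+q_i)u_i=0$ in $\Omega\times(0,T)$. Suppose $u_1\not\equiv0$ on $\mathbb R^n\times(-\infty,t)$ for each $t>0$. If $(u_1,\mathcal H^su_1)=(u_2,\mathcal H^su_2)$ on $\mathcal O\times(T',T)$ for some $T'<T$, then $q_1=q_2$ in $\Omega\times(0,T)$.

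**Theorem 5.** Let $A=I$. There is a Schwartz function $u$ that vanishes to infinite order at the origin, has no other zero nearby, and solves $\mathcal H^su=Vu$ near the origin, with $V\in L^r_tL^p_x$ whenever $2/r+n/p>2s$. The same holds for $L^s$, with $V\in L^p$ for all $p<n/2s$.

The Lipschitz hypothesis in Theorem 2 is also sharp on the Hölder scale for $n\ge3$. Filonov [Fi] constructed $A\in\bigcap_{\alpha<1}C^\alpha$ for which $L$, and hence $L^s$, has a compactly supported eigenfunction.

### Method

We start from the scheme of [BS]: a Gaussian Carleman estimate, in the style of [EF], for the extension operator with Lipschitz coefficients, together with a blow-up to constant coefficients. The new tool is a Carleman estimate with critical norms on the boundary, Proposition 4.1.

For constant coefficients we compute the conjugated Neumann-to-Dirichlet map exactly. For Lipschitz coefficients we use the convexity of the weight to localize and freeze coefficients, an idea of Koch and Tataru. The use of the Hermite spectral gap comes from [E, EV].

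## 2. The local problem

Put
$$a=1-2s,\quad d=n+1+a,\quad X=(x,y)\in\mathbb R^{n+1}_+,\quad d\mu=y^a\,dX,\quad \mathbf A=\operatorname{diag}(A,1).$$
The norm of $L^2(\mu)$ is $\|\cdot\|$, the trace on $\{y=0\}$ is $\gamma$, and $\operatorname{div}_aG=y^{-a}\operatorname{div}(y^aG)$. Equations are understood weakly, with test functions that need not vanish at $y=0$:
$$\langle\operatorname{div}_aG,\psi\rangle=-\iint G\cdot\nabla\bar\psi\,d\mu\,dt,\qquad \langle\gamma^*f,\psi\rangle=\iint f\,\overline{\gamma\psi}\,dx\,dt.$$
Thus a term $\gamma^*f$ encodes the Neumann datum.

Let $Y=L^{2r'}_tL^{2p'}_x$, with dual $Y'$. Both exponents of $Y$ lie in $[2,\infty)$. By (1.1) and Sobolev embedding, $\mathbb H^s\subset H^{1/2r}(\mathbb R;H^{n/2p})\subset Y$. Hölder's inequality gives
$$\|Vu\|_{Y'}\le\|V\|_{L^rL^p}\|u\|_Y.\tag{2.1}$$

Write $Q_R=B_R\times(0,R^2)$ and $\mathbb Q_R=\{(x,t)\in Q_R,\ 0<y<R\}$. Equations in $\mathbb Q_R$ include the face $y=0$. We use three known facts.

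**(F1) Extension** [BS, Theorem 3.1]. For $u\in\mathbb H^s$, set
$$U(\cdot,y,t)=\frac{y^{2s}}{4^s\Gamma(s)}\int_0^\infty e^{-y^2/4\theta}\,e^{-\theta L}u(\cdot,t-\theta)\,\frac{d\theta}{\theta^{1+s}}.\tag{2.2}$$
Then $U,\nabla U\in L^2_{\rm loc}(d\mu\,dt)$ up to $y=0$, and $\gamma U=u$. Moreover $\partial_tU-\operatorname{div}_a\mathbf A\nabla U=c_s\gamma^*\mathcal H^su$ with $c_s\ne0$. The same holds for time-independent $u\in H^s$, with $L^s$ in place of $\mathcal H^s$ (see [ST]).

**(F2) Constant coefficients** ([LLR]; see [BS, Theorem 1.4]). Suppose $W,\nabla W\in L^2(\mathbb Q_R,d\mu\,dt)$, $\partial_tW+\operatorname{div}_a\nabla W=0$ in $\mathbb Q_R$, and $\gamma W=0$. Then $W=0$. The cited statement is for half-balls; spatial analyticity in $y>0$ gives this form.

**(F3) The heat semigroup** [EFV]. If $g\in L^2$, $\theta>0$ and $e^{-\theta L}g$ vanishes on a ball, then $e^{-\theta L}g\equiv0$. By the spectral theorem, $g=0$.

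In the setting of Theorem 1, replace $U$ by $U(x_0+RA(x_0)^{1/2}x,Ry,t_0-R^2t)$ with $R$ small. After renaming $A$ and $V$, we have
$$\begin{gathered}\partial_tU+\operatorname{div}_a\mathbf A\nabla U=\gamma^*(Vu)\ \text{ in }\mathbb Q_1,\qquad U,\nabla U\in L^2(\mathbb Q_1),\qquad u=\gamma U\in Y(Q_1),\\ A(0)=I,\qquad \operatorname{Lip}A\le\tfrac12,\qquad \|V\|_{L^rL^p(Q_1)}\le\varepsilon_1.\end{gathered}\tag{2.3}$$
Also $u$ is flat at the origin with respect to the cylinders $Q_R$. By choosing $\varepsilon_0$, we may take $\varepsilon_1=\varepsilon_1(n,s,p,r)$ as small as needed.

Theorem 2 leads to the same situation with $r=\infty$, since $R^{2s-n/p}\|V\|_{L^p(B_R)}\to0$. The rescalings $U(RX,R^2t)$ with $R\le1$ preserve (2.3).

**Lemma 2.1.** Under (2.3), $\|\nabla U\|_{L^2(\mathbb Q_{3/4})}+\|u\|_{Y(Q_{3/4})}\lesssim\|U\|_{L^2(\mathbb Q_1)}$.

*Proof.* The one-dimensional trace inequality and scaling give
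$$|g(0)|^2\lesssim\Big(\int y^a|g|^2\Big)^s\Big(\int y^a|g'|^2\Big)^{1-s}.$$
Apply this to the Fourier transform in $x$ of a function $W$, and use Hölder's inequality. With $\beta=n/2p\le s$ we get
$$\|\gamma W\|_{L^{2p'}}\lesssim\|\gamma W\|_{\dot H^\beta}\lesssim\|W\|^{s-\beta}\|\nabla W\|^{1-s+\beta}.$$
Since $1-s+\beta\le1/r'$, on a unit time interval
$$\|\gamma W\|_Y^2\lesssim I(W):=\sup_t\|W\|^2+\int\|\nabla W\|^2dt.$$

Let $\eta$ be a cutoff equal to $1$ on $\mathbb Q_{3/4}$ and vanishing near $|x|=1$, $y=1$ and $t=1$. Test the equation with $\eta^2U$ on $(t,1)$. Time averaging justifies this, because $u\in Y$ and $Vu\in Y'$. By (2.1),
$$I(\eta U)\lesssim\|U\|^2_{L^2(\mathbb Q_1)}+\varepsilon_1\|\gamma(\eta U)\|_Y^2.$$
The last term is finite and can be absorbed. ∎

**Lemma 2.2.** Under (2.3), if $u$ is flat at the origin, then $\|U\|_{L^2(\mathbb Q_R)}+\|\nabla U\|_{L^2(\mathbb Q_R)}=O(R^m)$ for every $m$.

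*Proof.* Fix $m$ and put $g(R)=\max\{R^{-(d+2)/2}\|U\|_{L^2(\mathbb Q_R)},R^m\}$. By iteration and Lemma 2.1, it suffices to show $g(R/2)\le2^{-m}g(R)$ for small $R$.

Suppose this fails along $R_j\to0$, and put $U_j=U(R_jX,R_j^2t)/g(R_j)$. Then
$$\|U_j\|_{L^2(\mathbb Q_1)}\le1,\qquad\|U_j\|_{L^2(\mathbb Q_{1/2})}\ge2^{-m-(d+2)/2}.$$
By Lemma 2.1, $\nabla U_j$ is bounded in $L^2(\mathbb Q_{3/4})$ and $u_j=\gamma U_j$ is bounded in $Y(Q_{3/4})$. By flatness, $u_j\to0$ in measure. Hence $u_j\to0$ in $L^{r'}L^{p'}(Q_{3/4})$, and the rescaled Neumann data $V_ju_j$ tend to $0$ in $L^1$.

A subsequence of $U_j$ converges in $L^2(\mathbb Q_{3/4})$. On $\{y>\epsilon\}$ this follows from the Aubin–Lions lemma. The strip $\{y<\epsilon\}$ contributes $O(\epsilon^{1+a})$ to the squared norm, because
$$|U_j|\le|u_j|+Cy^s\Big(\int_0^{3/4} y^a|\partial_yU_j|^2dy\Big)^{1/2}.$$
The limit is nonzero, has zero trace, and solves $\partial_tW+\operatorname{div}_a\nabla W=0$. This contradicts (F2). ∎

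## 3. The model operator

We now use variables $Z=(z,y)\in\mathbb R^{n+1}_+$ and a time variable $\rho$. The space $Y$ is taken in $(\rho,z)$. Let $E\subset L^2(\mu)$ be the domain of the form
$$\|v\|_E^2=\|\nabla v\|^2+\tfrac1{16}\big\||Z|v\big\|^2.$$
Test functions are dense in $E$. The associated operator is
$$\mathcal N=-\operatorname{div}_a\nabla+|Z|^2/16=\mathcal N_z+\mathcal N_y.$$

The Hermite operator $\mathcal N_z$ has spectrum $\frac n4+\frac12\mathbb N_0$. The operator $\mathcal N_y$ has eigenvalues $\frac{1+a}4+j$, $j\ge0$. Its normalized eigenfunctions $e_j$ are multiples of the Laguerre functions $L_j^{(-s)}(y^2/4)e^{-y^2/8}$. The standard formulas for their norms and their values at $0$ give
$$\operatorname{spec}\mathcal N=\tfrac d4+\tfrac12\mathbb N_0,\qquad e_j(0)^2=C_s\,\frac{(1-s)_j}{j!},\tag{3.1}$$
where $(\cdot)_j$ is the rising factorial.

**Lemma 3.1.** Let $2\le q<\infty$ and $\beta=\frac n2(\frac12-\frac1q)<\frac12$. Uniformly in $\lambda\in\mathbb R$,
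$$\|g\|_{L^q(\mathbb R^n)}\lesssim\|\langle\mathcal N_z-\lambda\rangle^\beta g\|_{L^2}.$$

*Proof.* We may assume $q>2$. Mehler's formula and interpolation give $\|e^{i\theta\mathcal N_z}\|_{q'\to q}\lesssim|\sin(\theta/2)|^{-2\beta}$. This bound is periodic and locally integrable. So for $M\ge1$ the operator
$$e^{-(\mathcal N_z-\lambda)^2/M^2}=\frac M{2\sqrt\pi}\int e^{-M^2\theta^2/4}e^{i\theta(\mathcal N_z-\lambda)}d\theta$$
has $L^{q'}\to L^q$ norm $O(M^{2\beta})$. By $TT^*$, the projection $\Pi_k$ onto $2^k\le\langle\mathcal N_z-\lambda\rangle<2^{k+1}$ has $L^2\to L^q$ norm $O(2^{k\beta})$.

Thus $(g_k)\mapsto\sum\Pi_kg_k$ maps $\ell^1_\beta(L^2)$ to $L^q$, where the subscript denotes the weight $2^{k\beta}$. Use this for two nearby exponents $q_0<q<q_1$. Real interpolation [BL, Theorems 5.3.1 and 5.6.1] shows that the map is bounded from $\ell^2_\beta(L^2)$ to $L^{q,2}\subset L^q$. ∎

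For $K,\Lambda\ge1$, put
$$|v|_\Lambda^2=\|v\|^2+\Lambda^{-2}\|v\|_E^2,\qquad\|v\|_{\mathcal X}^2=\int K|v|_\Lambda^2\,d\rho,\qquad\|F\|_{\mathcal X'}^2=\int K^{-1}|F|_{\Lambda,*}^2\,d\rho.\tag{3.2}$$
Here $|\cdot|_{\Lambda,*}$ is the norm on $E'$ dual to $|\cdot|_\Lambda$.

**Lemma 3.2.** Let $K,\Lambda\ge1$ and $\lambda\in\mathbb R$ be constants with $K+|\lambda|\le C_0\Lambda^2$. Let $\mathcal P_0=\partial_\rho+\mathcal N-\lambda$. The following hold with constants depending only on $n,s,p,r,C_0$.

(i) For each $f\in Y'$ there are $w,G$ with $\mathcal P_0w=\gamma^*f+G$ and $\|w\|_{\mathcal X}+\|G\|_{\mathcal X'}\lesssim\|f\|_{Y'}$.

(ii) If $v\in\mathcal X$ and $\mathcal P_0v=F+\gamma^*f$, then $\|\gamma v\|_Y\lesssim\|v\|_{\mathcal X}+\|F\|_{\mathcal X'}+\|f\|_{Y'}$.

*Proof.* Let $\sigma$ be the Fourier variable dual to $\rho$. Put $\sigma^\sharp=\sigma$ for $|\sigma|\ge K$ and $\sigma^\sharp=K$ otherwise. Define the multipliers
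$$\mathcal R=(i\sigma^\sharp+\mathcal N-\lambda)^{-1},\qquad\mathcal D=i(\sigma-\sigma^\sharp).$$
Since $|\sigma-\sigma^\sharp|\le2K$, the map $\mathcal D:\mathcal X\to\mathcal X'$ is bounded. For $\nu\ge0$,
$$|i\sigma^\sharp+\nu-\lambda|\gtrsim K+|\nu-\lambda|\gtrsim K(1+\nu/\Lambda^2).$$
Hence $\mathcal R:\mathcal X'\to\mathcal X$ is bounded.

*Boundary to boundary.* By density, take $f\in L^2\cap Y'$. For $\operatorname{Re}\omega>0$, the binomial series gives
$$\sum_{j\ge0}\frac{(1-s)_j}{j!\,(j+\omega)}=\int_0^1\theta^{\omega-1}(1-\theta)^{s-1}d\theta=\frac{\Gamma(s)\Gamma(\omega)}{\Gamma(\omega+s)}.$$
By analytic continuation, the outer expressions agree for all $\omega\notin-\mathbb N_0$. So by (3.1),
$$\gamma\mathcal R\gamma^*=C_s\frac{\Gamma(s)\Gamma(\omega)}{\Gamma(\omega+s)},\qquad\omega=i\sigma^\sharp+\mathcal N_z-\lambda',\quad\lambda'=\lambda-\tfrac{1+a}4.$$

For $|\operatorname{Im}\omega|\ge1$ we have $|\Gamma(\omega)/\Gamma(\omega+s)|\lesssim|\omega|^{-s}$. If $\operatorname{Re}\omega\ge0$, this is Stirling's formula. If $\operatorname{Re}\omega<0$, first write
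$$\frac{\Gamma(\omega)}{\Gamma(\omega+s)}=\frac{\sin\pi(\omega+s)}{\sin\pi\omega}\,\frac{\Gamma(1-\omega-s)}{\Gamma(1-\omega)}.$$

Let $J=\langle\sigma\rangle^{1/2r}\langle\mathcal N_z-\lambda'\rangle^{n/4p}$. Lemma 3.1 with $q=2p'$ and the Hilbert-valued Sobolev inequality in $\rho$ give $\|g\|_Y\lesssim\|Jg\|_2$. By (1.1), $J^2\lesssim|\omega|^s$. Therefore
$$\|\gamma\mathcal R\gamma^*f\|_Y\lesssim\|J\gamma\mathcal R\gamma^*f\|_2\lesssim\|J^{-1}f\|_2\lesssim\|f\|_{Y'}.\tag{3.3}$$

*Boundary to interior.* For $w=\mathcal R\gamma^*f$ and almost every $\sigma$,
$$(i\sigma^\sharp-\lambda)\|\hat w\|^2+\|\hat w\|_E^2=\langle\hat f,\gamma\hat w\rangle.$$
Taking imaginary and then real parts gives $K|\hat w|_\Lambda^2\lesssim|\langle\hat f,\gamma\hat w\rangle|$. Integrate in $\sigma$ and use (3.3):
$$\|w\|_{\mathcal X}^2\lesssim\|J^{-1}f\|_2\|J\gamma w\|_2\lesssim\|f\|_{Y'}^2.$$
The same holds for $\mathcal R^*$. By duality, $\gamma\mathcal R:\mathcal X'\to Y$ is bounded.

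For (i), take $w=\mathcal R\gamma^*f$ and $G=\mathcal Dw$. For (ii), note that $\mathcal P_0-\mathcal D$ is injective on $\mathcal X$, so $v=\mathcal R(F-\mathcal Dv)+\mathcal R\gamma^*f$. ∎

## 4. The Carleman estimate

Assume $A(0)=I$ and $\operatorname{Lip}A\le\frac12$. Let $0<\kappa<\frac18$ be small. Let $\tau\in\frac{d+1}4+\frac12\mathbb N$ with $\tau\ge d$. For $\rho\ge0$, use the self-similar variables
$$t=\kappa^2\tau^{-1}e^{-\rho},\qquad X=\sqrt t\,Z.$$
Define the following functions of $\rho$:
$$h=\tau(\rho+2e^{-\rho/4}),\quad\Lambda=\sqrt\tau\,e^{\rho/12},\quad\delta=\Lambda\sqrt t=\kappa e^{-5\rho/12},\quad K=(1+\delta\Lambda^2)^{1/2}.$$
They satisfy
$$h'=\tau-4h''\in[\tfrac\tau2,\tau],\quad\delta\Lambda^2=8\kappa h'',\quad1\le K\le2\Lambda,\quad|K'/K|\le\min\{1,\sqrt{\kappa h''}\}.\tag{4.1}$$
From now on, $\mathcal X$ and $\mathcal X'$ are given by (3.2) with these functions $K,\Lambda$.

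Fix a real $\chi_0\in C_c^\infty(B_2)$ equal to $1$ on $B_1$, and put
$$B=\chi_0(z/\Lambda)\big(A(\sqrt t\,z)-I\big),\qquad b=-\tfrac12Bz,\qquad c=-\tfrac1{16}Bz\cdot z.$$
Each entry $g$ of $B$, $b/\Lambda$ and $c/\Lambda^2$ vanishes for $|z|\ge2\Lambda$ and satisfies
$$|g|+\Lambda|\nabla_zg|+|\partial_\rho g|\le C(n)\,\delta.\tag{4.2}$$
Define
$$\mathcal T=\partial_\rho+b\cdot\nabla_z,\qquad\mathcal S=\mathcal N-\operatorname{div}_zB\nabla_z+c-h',\qquad\mathcal P=\mathcal T+\mathcal S+\tfrac12\operatorname{div}b.$$

Let $\phi=h-d\rho/4-|Z|^2/8$. We have $-t\partial_t=\partial_\rho+\frac12Z\cdot\nabla_Z$. Conjugation by $e^\phi$ replaces $\nabla_Z$ by $\nabla_Z+Z/4$ and $\partial_\rho$ by $\partial_\rho-h'+d/4$. Expanding gives
$$\mathcal P(e^\phi U)=-t\,e^\phi(\partial_t+\operatorname{div}_a\mathbf A\nabla_X)U\qquad\text{for }|z|<\Lambda.\tag{4.3}$$

**Proposition 4.1.** There are $\kappa$ and $C$, depending only on $n,s,p,r$, with the following property. Let $v\in\mathcal X$, $F\in\mathcal X'$ and $f\in Y'$ vanish for $\rho$ outside a compact subset of $[3,\infty)$. If $\mathcal Pv=F+\gamma^*f$, then
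$$\|v\|_{\mathcal X}+\|\gamma v\|_Y\le C\big(\|F\|_{\mathcal X'}+\|f\|_{Y'}\big).$$

We first prove the interior estimate when $f=0$.

**Lemma 4.2.** Let $\kappa$ be small. If $v\in\mathcal X$ has compact $\rho$-support in $(0,\infty)$ and $\mathcal Pv\in\mathcal X'$, then $\|v\|_{\mathcal X}\lesssim\|\mathcal Pv\|_{\mathcal X'}$.

*Proof.* Constants in this proof are independent of $\tau$ and of small $\kappa$. In Steps 1–3 we assume $\mathcal Pv\in L^2(d\mu\,d\rho)$.

*Step 1: convexity.* Mollify $v$ in $(z,\rho)$ only. Since $B$ is Lipschitz and $\nabla v,|Z|v\in L^2$, Friedrichs' lemma shows that the mollifications converge in $\mathcal X$ and their images under $\mathcal P$ converge in $L^2$. So we may assume $\partial_\rho v,\nabla_zv\in L^2(E)$. Then $\mathcal Tv\in L^2(E)$, and hence $\mathcal Sv\in L^2$.

For each $\rho$,
$$\tfrac12\|v\|_E^2\le\langle\mathcal Sv,v\rangle+C\Lambda^2\|v\|^2,\qquad\text{so}\qquad|v|_\Lambda^2\lesssim\|v\|^2+\Lambda^{-4}\|\mathcal Sv\|^2.\tag{4.4}$$

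Put $\mathbf G=\operatorname{diag}(I+B,1)$ and $\Phi=|Z|^2/16+c-h'$. Express $\langle\mathcal Sv,\mathcal Tv\rangle$ through the quadratic form of $\mathcal S$, and integrate by parts in $(z,\rho)$:
$$\begin{aligned}2\operatorname{Re}\int\langle\mathcal Sv,\mathcal Tv\rangle\,d\rho=\iint\Big[&-(\mathcal T\mathbf G+\mathbf G\operatorname{div}b)\nabla v\cdot\nabla\bar v+2\operatorname{Re}\sum G_{ij}\,\partial_jv\,\partial_ib_k\,\partial_k\bar v\\&-(\mathcal T\Phi+\Phi\operatorname{div}b)|v|^2\Big]d\mu\,d\rho.\end{aligned}$$
By (4.2),
$$|\mathcal T\mathbf G|+|\nabla b|\lesssim\delta,\qquad\mathcal T\Phi=-h''+O(\delta\Lambda^2),\qquad|\Phi|\lesssim|Z|^2+\Lambda^2.$$
So the right side is at least $\int(h''\|v\|^2-C\delta\Lambda^2|v|_\Lambda^2)\,d\rho$. By (4.1) and (4.4),
$$\delta\Lambda^2|v|_\Lambda^2\lesssim\kappa\big(h''\|v\|^2+\|\mathcal Sv\|^2\big).$$
For small $\kappa$ we conclude that
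$$\int\big(h''\|v\|^2+\|\mathcal Sv\|^2\big)d\rho\le2\int\|(\mathcal T+\mathcal S)v\|^2d\rho.\tag{4.5}$$

*Step 2: spectral gap.* Where $h''\le\frac1{32}$, we have $|h'-\tau|\le\frac18$. Then every eigenvalue $\nu$ of $\mathcal N$ satisfies $|\nu-h'|\ge\frac18$, and so $1+\nu/\Lambda^2\le17|\nu-h'|$. Hence
$$|v|_\Lambda\le17|(\mathcal N-h')v|_{\Lambda,*}\lesssim\|\mathcal Sv\|+\delta\Lambda^2|v|_\Lambda.$$
Here $\delta\Lambda^2\le\kappa$, so $|v|_\Lambda\lesssim\|\mathcal Sv\|$.

Combine this with (4.4) and (4.5), and absorb the term $\frac12\operatorname{div}b=O(\kappa)$. We get
$$\int(1+h'')|v|_\Lambda^2\,d\rho\lesssim\int\|\mathcal Pv\|^2d\rho.$$

*Step 3: weights.* Apply this inequality to $K^{-1/2}v$. The commutator is absorbed because $|K'/K|^2\le\kappa h''$. Since $K^2\le1+h''$,
$$\|v\|_{\mathcal X}^2\lesssim\int K^{-1}\|\mathcal Pv\|^2d\rho.\tag{4.6}$$

*Step 4: general data.* We use a splitting argument, as in [GRSU, GR]. Let $F=\mathcal Pv\in\mathcal X'$, with $v$ supported in $[\rho_1,\rho_2]$. For a large constant $M$, Lions' theorem gives an energy solution of
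$$(\mathcal P+M\Lambda^2)w=F\quad\text{on }(\rho_1,\rho_2+1),\qquad w(\rho_1)=0.$$
Test with $\Lambda^2K^{-1}w$. The operator $b\cdot\nabla+\frac12\operatorname{div}b$ is antisymmetric, and $\Lambda^2/K$ has bounded logarithmic derivative. So the first inequality in (4.4) gives
$$\int\Lambda^4K^{-1}|w|_\Lambda^2\,d\rho\lesssim\|F\|_{\mathcal X'}^2.$$

Extend $w$ by zero for $\rho<\rho_1$. Let $\chi(\rho)$ equal $1$ for $\rho\le\rho_2$ and $0$ for $\rho\ge\rho_2+\frac12$, with $\chi,\chi'$ bounded. Then $\mathcal P(v-\chi w)=(M\Lambda^2\chi-\chi')w$, so (4.6) gives $\|v-\chi w\|_{\mathcal X}\lesssim\|F\|_{\mathcal X'}$. Since $K\lesssim\Lambda^2$, the same bound holds for $\chi w$. ∎

**Proof of Proposition 4.1.** Fix $\kappa$ as in Lemma 4.2. Constants may now depend on $\kappa$, so $h''\lesssim K^2$.

*Step 1: boxes.* A subscript $j$ on $K,\Lambda,B,b$ denotes the value at a point $(z_j,\rho_j)$. The functions $K$ and $\Lambda$ change by bounded factors on unit intervals. Hence there are boxes
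$$\mathcal C_j=\{|\rho-\rho_j|\le1/K_j,\ |z-z_j|\le\Lambda_j/K_j\},\qquad\rho_j\ge3,\quad j\ge1,$$
with bounded overlap, whose concentric halves cover $\{\rho\ge3\}$.

Choose cutoffs $\chi_j,\tilde\chi_j\in C_c^\infty(\mathcal C_j)$, independent of $y$, with $\sum\chi_j=1$ on $\{\rho\ge3\}$ and $\tilde\chi_j\chi_j=\chi_j$. They can be taken uniformly bounded, with $\rho$-derivatives $O(K_j)$ and $z$-gradients $O(K_j/\Lambda_j)$. For either family,
$$\Big\|\sum\chi_jg_j\Big\|^2\lesssim\sum\|g_j\|^2\ \text{ in }\mathcal X,\mathcal X',Y;\qquad\sum\|\chi_jg\|^2\lesssim\|g\|^2\ \text{ in }\mathcal X,\mathcal X',Y'.\tag{4.7}$$
For $\mathcal X$, both bounds follow from bounded overlap and $K\lesssim\Lambda^2$. For $Y$, use $|\sum\chi_jg_j|^2\lesssim\sum|g_j|^2$ and the triangle inequality in $L^{r'}L^{p'}$. The other cases follow by duality.

*Step 2: freezing.* Put $A_j=I+B_j$ and
$$\zeta=A_j^{-1/2}\big(z-(\rho-\rho_j)b_j\big).$$
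Let $g=(|z|^2-|\zeta|^2)/16+c-h'$ and $\lambda_j=-g(z_j,\rho_j)$. Define
$$\mathcal P_j=\partial_\rho+b_j\cdot\nabla_z-\operatorname{div}_zA_j\nabla_z+|\zeta|^2/16+\mathcal N_y-\lambda_j.$$
In the variables $(\zeta,y,\rho)$, this is exactly $\partial_\rho+\mathcal N-\lambda_j$.

If $|z_j|\ge2\Lambda_j$, then $\zeta=z$. Otherwise $|z|\le3\Lambda_j$ on $\mathcal C_j$. In both cases (4.2) gives $|\lambda_j|\lesssim\Lambda_j^2$, and on $\mathcal C_j$
$$|\nabla_zg|\lesssim\delta\Lambda,\qquad|\partial_\rho g|\lesssim\delta\Lambda^2+h''\lesssim K^2.$$
Now
$$\mathcal P-\mathcal P_j=-\operatorname{div}_z(B-B_j)\nabla_z+(b-b_j)\cdot\nabla_z+g+\lambda_j.$$
Since $\delta\Lambda^2\le K^2$, the dimensions of the box give
$$\Lambda^2|B-B_j|+\Lambda|b-b_j|+|g+\lambda_j|\lesssim K\quad\text{on }\mathcal C_j.$$

Let $\chi$ be $\chi_j$ or $\tilde\chi_j$. By the last bound and the product rule, both $\mathcal P\chi-\chi\mathcal P_j$ and $\mathcal P_j\chi-\chi\mathcal P$ have the form
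$$\mathcal Ew=\operatorname{div}_z(g_1\nabla_zw+g_2w)+g_3\cdot\nabla_zw+g_4w.$$
The coefficients are supported in $\mathcal C_j$ and satisfy $\Lambda^2|g_1|+\Lambda|g_2|+\Lambda|g_3|+|g_4|\lesssim K$. Consequently
$$|\langle\mathcal Ew,\psi\rangle|\lesssim\|w\|_{\mathcal X(\mathcal C_j)}\|\psi\|_{\mathcal X(\mathcal C_j)},\tag{4.8}$$
where the integrals defining the norms are restricted to $(z,\rho)\in\mathcal C_j$.

On the slab $|\rho-\rho_j|\le1$ we have $\Lambda_j+|\zeta|\approx\Lambda+|z|$. So on this slab our norms $\mathcal X,\mathcal X',Y,Y'$ are uniformly equivalent to those of Lemma 3.2 in the variables $(\zeta,y,\rho)$, with constants $K_j,\Lambda_j$.

*Step 3: the interior bound.* Lemma 3.2(i) gives $w_j,G_j$ with $\mathcal P_jw_j=\gamma^*(\chi_jf)+G_j$. Their norms on the slab are $O(\|\chi_jf\|_{Y'})$. Put $w=\sum\tilde\chi_jw_j$, which has compact $\rho$-support in $[2,\infty)$. Then
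$$\mathcal Pw=\gamma^*f+G,\qquad G=\sum_j\big(\tilde\chi_jG_j+(\mathcal P\tilde\chi_j-\tilde\chi_j\mathcal P_j)w_j\big).$$
By (4.7) and (4.8), $\|w\|_{\mathcal X}+\|G\|_{\mathcal X'}\lesssim\|f\|_{Y'}$. Since $\mathcal P(v-w)=F-G$, Lemma 4.2 gives
$$\|v\|_{\mathcal X}\lesssim\|F\|_{\mathcal X'}+\|f\|_{Y'}.$$

*Step 4: the boundary bound.* We have
$$\mathcal P_j(\chi_jv)=\chi_jF+(\mathcal P_j\chi_j-\chi_j\mathcal P)v+\gamma^*(\chi_jf).$$
Lemma 3.2(ii) and (4.8) give
$$\|\chi_j\gamma v\|_Y\lesssim\|v\|_{\mathcal X(\mathcal C_j)}+\|\chi_jF\|_{\mathcal X'}+\|\chi_jf\|_{Y'}.$$
Square and sum, using (4.7), Step 3, and $\gamma v=\sum\tilde\chi_j(\chi_j\gamma v)$. ∎

## 5. Proofs of Theorems 1 and 2 and the corollaries

Let $U$ satisfy (2.3), with $u$ flat at the origin.

*Step 1: applying the estimate.* Let $\eta=\eta_1(\rho)\eta_2(|Z|/\Lambda)\eta_3(\rho-N)$ with $N$ large. The smooth factors are chosen so that:

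- $\eta_1$ passes from $0$ to $1$ on $[3,4]$;
- $\eta_2$ passes from $1$ to $0$ on $[\frac12,\frac34]$;
- $\eta_3$ passes from $1$ to $0$ on $[0,1]$.

On the support of $\eta$ we have $|X|\le\kappa$ and $t\le\kappa^2$. Put $v=e^\phi\eta U$. The dilation $X=\sqrt t\,Z$ multiplies $\gamma^*$ by $t^{-(1+a)/2}=t^{s-1}$. So (4.3) gives
$$\mathcal Pv=F-\gamma^*(\mathcal V\gamma v),\qquad\mathcal V=t^s(V\mathbf 1_{Q_1})(\sqrt t\,z,t).$$
Here $F$ is supported where $\eta$ is not locally constant, and $|F|\lesssim e^\phi(|U|+|\nabla_ZU|)$. The cutoff creates no boundary term, because $\partial_y\eta/y$ is bounded.

By (1.1) and a change of variables, $\|\mathcal V\|_{L^r_\rho L^p_z}\le\varepsilon_1$. Also $\gamma v\in Y$. If $\varepsilon_1$ is small, Proposition 4.1 and (2.1) therefore give
$$\iint|v|^2d\mu\,d\rho\lesssim\iint|F|^2d\mu\,d\rho,\tag{5.1}$$
uniformly in $\tau$ and $N$. Note that $d\mu(Z)\,d\rho=t^{-d/2-1}d\mu(X)\,dt$.

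The part of the support with $N\le\rho\le N+1$ lies in $\mathbb Q_R$ with $R=e^{-5N/12}$. There $e^{2\phi}t^{-d/2-1}\le C_\tau e^{C_\tau N}$. By Lemma 2.2, its contribution to (5.1) tends to $0$ as $N\to\infty$.

On the rest of the support of $F$, either $3\le\rho\le4$ or $|Z|\ge\Lambda/2$. In the second case $\phi\le\tau(\rho+2-e^{\rho/6}/32)$. So in both cases $\phi\le\tau(C_1-\rho)$, with an absolute constant $C_1\ge10$. This part contributes at most $C_U\tau^{d/2+1}e^{2C_1\tau}$.

Put $\rho_*=C_1+2$, and consider the region $\rho_*\le\rho\le\rho_*+1$, $|Z|\le\sqrt\tau/2$. There $\eta=1$, and $\phi\ge(C_1+1)\tau$ for large $\tau$. Set
$$t_\tau=\kappa^2e^{-\rho_*}/\tau,\qquad R_*=\tfrac\kappa2e^{-(\rho_*+1)/2}.$$
Then (5.1) yields
$$\int_{t_\tau/e}^{t_\tau}\int_{|X|<R_*}|U|^2d\mu\,dt\le C_U\tau^{d/2+1}e^{-2\tau}.$$
The radius $R_*$ does not depend on $\tau$.

The scalar kernel in (2.2) lies in $L^1\cap L^2(d\theta)$ and depends continuously on $y>0$. Hence $U(\cdot,y,t)$ is continuous in $(y,t)$ for $y>0$, with values in $L^2(\mathbb R^n)$. Divide the last inequality by $t_\tau$ and let $\tau\to\infty$. We get $U(X,0)=0$ for $|X|<R_*$, $y>0$.

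*Step 2: the whole past.* Return to the original variables. We have shown that $U(\cdot,y,t_0)=0$ on a fixed ball $B_*$ for all small $y>0$. For $\psi\in C_c^\infty(B_*)$, put
$$g(\theta)=\langle e^{-\theta L}u(\cdot,t_0-\theta),\psi\rangle.$$
This function is in $L^2$ in the parabolic case and is bounded in the elliptic case. So
$$\xi\mapsto\int_0^\infty e^{-\xi/\theta}g(\theta)\,\theta^{-1-s}d\theta$$
is holomorphic for $\operatorname{Re}\xi>0$. By (2.2) it vanishes for small $\xi>0$. Uniqueness for the Laplace transform, in the variable $1/\theta$, gives $g=0$ almost everywhere.

Take a countable dense family of $\psi$. For almost every $\theta>0$, the function $e^{-\theta L}u(\cdot,t_0-\theta)$ then vanishes on $B_*$. By (F3), $u(\cdot,t_0-\theta)=0$. This proves Theorems 1 and 2. ∎

**Proof of Corollary 3.** By Lebesgue differentiation for Euclidean or parabolic balls, $u$ is flat at almost every point of $S$. Apply Theorem 1 or 2 at those points. ∎

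**Proof of Corollary 4.** Apply Theorem 2, respectively Theorem 1 with $t_0=T$, to $u_1-u_2$ at a point of $\mathcal O$, with $V=0$. In case (a) we get $u_1=u_2$. In case (b) we get $u_1=u_2$ for $t<T$, and then $\mathcal H^su_1=\mathcal H^su_2$ for $t<T$ by (F1).

Subtracting the equations gives $(q_1-q_2)u_1=0$. By Corollary 3, $u_1\neq0$ almost everywhere in the domain of the equation. ∎

## 6. Proof of Theorem 5

We treat both cases together.

- In the parabolic case let $\xi=(x,t)$, $\varrho=(|x|^4+t^2)^{1/4}$, $\theta\circ\xi=(\theta x,\theta^2t)$, $D=n+2$ and $\mathcal K=(\partial_t-\Delta)^s$.
- In the elliptic case let $\xi=x$, $\varrho=|x|$, $\theta\circ\xi=\theta x$, $D=n$ and $\mathcal K=(-\Delta)^s$.

The operator $\mathcal K$ is homogeneous of order $2s$, and $\|\mathcal K\psi\|_\infty\lesssim\|\psi\|_{C^2}$. Off the support of $\psi$ we have $\mathcal K\psi=k*\psi$. Here $k$ is a multiple of $\mathbf 1_{t>0}\,t^{-1-s-n/2}e^{-|x|^2/4t}$, respectively of $|x|^{-n-2s}$. It is homogeneous of degree $-D-2s$ and of Gevrey class 2 away from $0$.

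Put
$$k_j(\xi,\xi')=\tfrac1{j!}\,\partial_\theta^j\,k(\theta\circ\xi-\xi')\big|_{\theta=0}.$$
This is homogeneous of degree $-D-2s-j$ in $\xi'$. Write $R=\varrho(\xi)$ and $R'=\varrho(\xi')$. For $m\ge2$, the Gevrey bounds and Taylor's formula give
$$\begin{aligned}|k_j|&\le m^{Cm}(R/R')^j(R')^{-D-2s}&&(j<m),\\\Big|k(\xi-\xi')-\sum_{j<m}k_j\Big|&\le m^{Cm}(R/R')^m(R')^{-D-2s}&&(R'\ge2R).\end{aligned}\tag{6.1}$$

*The function.* We use a variant of Stieltjes' example of a function with vanishing moments. Let
$$g(\ell)=\exp\big(-(1+i)(\ell^2+100)^{3/4}\big),\qquad w(\ell)=g(\ell+2\pi i)-g(\ell).$$
The function $g$ is holomorphic for $|\operatorname{Im}\ell|<10$. Shifting the contour gives $\int_{\mathbb R}e^{j\ell}w(\ell)\,d\ell=0$ for every integer $j$. Cauchy's estimates give
$$|w^{(j)}(\ell)|\le C_j\exp(-|\ell|^{3/2}+C|\ell|^{1/2}).$$
As $\ell\to+\infty$, $\log|g(\ell+2\pi i)|=-\ell^{3/2}+3\pi\ell^{1/2}+o(1)$, while $\log|g(\ell)|=-\ell^{3/2}+o(1)$. So $|w(\ell)|\ge e^{-\ell^{3/2}}$ for large $\ell$.

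Set $u=\varrho^{2s}w(\log(1/\varrho))$. It is a Schwartz function, vanishes to infinite order at $0$, and has no other zero nearby. In polar coordinates, the moment conditions give
$$\int k_j(\xi,\xi')u(\xi')\,d\xi'=0\qquad(j\ge0).\tag{6.2}$$

*The potential.* Fix $\xi$ with $R=e^{-\ell}$ small. Let $u_1=u\,\chi(\varrho/R)$, where $\chi$ is a smooth cutoff equal to $1$ on $[0,2]$ and $0$ on $[3,\infty)$. By scaling,
$$|\mathcal Ku_1(\xi)|\lesssim R^{-2s}\|u_1(R\circ\cdot)\|_{C^2}\le\exp(-\ell^{3/2}+C\sqrt\ell).$$
By (6.2),
$$\mathcal K(u-u_1)(\xi)=\int\Big(k(\xi-\xi')-\sum_{j<m}k_j\Big)(u-u_1)\,d\xi'-\sum_{j<m}\int k_j\,u_1\,d\xi'.$$
We have $R'\le3R$ on the support of $u_1$. So by (6.1) the absolute value of this expression is at most
$$m^{Cm}\int_{\mathbb R}e^{m(\ell'-\ell)}|w(\ell')|\,d\ell'.$$

Take $m=\lfloor\frac32\sqrt\ell\rfloor$. Then
$$\max_{\ell'\ge0}\big(m(\ell'-\ell)-\ell'^{3/2}\big)=\tfrac4{27}m^3-m\ell=-\ell^{3/2}+O(\sqrt\ell).$$
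So the range $0\le\ell'\le9\ell$ contributes at most $\exp(-\ell^{3/2}+C\sqrt\ell)$ to the integral. The remaining range contributes $O(e^{-m\ell})$, which is smaller. Altogether,
$$|\mathcal Ku(\xi)|\le\exp\big(-\ell^{3/2}+C\sqrt\ell\log\ell\big)\le e^{C\sqrt\ell\log\ell}R^{-2s}|u(\xi)|.$$

Thus $V=\mathcal Ku/u$ is $O(\varrho^{-2s-\epsilon})$ near $0$ for every $\epsilon>0$. Finally, $\varrho^{-\alpha}$ is locally in $L^r_tL^p_x$ when $\alpha<2/r+n/p$. In the elliptic case it is locally in $L^p$ when $\alpha<n/p$. ∎
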